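# Duplicated points and the extremal size of Vietoris–Rips homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much homology the Vietoris–Rips complexes of $n$ points can carry. Goff showed that the largest $k$-th Betti number of $n$ points in the plane has order between $n^{\lceil k/2\rceil}$ and $n^{k-1}$. We prove the upper bound $O(n^{(k+1)/2})$. This settles the problem in every odd degree and leaves a factor $\sqrt n$ in even degrees. We also show that the growth exponent tends to $k$ as the ambient dimension increases. For arbitrary metric spaces we find the exact maximum number of bars in every degree, a question left open by Beers and Botnan. The proof of the exact formula uses a variant of an operation studied by Mémoli and Zhou: duplicating a point.

## 1 Introduction

The Vietoris–Rips (VR) complex of $n$ points can have order $n^{k+1}$ simplices of dimension $k$, even when the points lie on a line. A basic question is how many homology classes these simplices can produce.

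Fix a field $\mathbb F$. Let $M_{k,d}(n)$ be the largest $k$-th Betti number of a VR complex of $n$ points in $\mathbb R^d$. Let $B_{k,d}(n)$ be the largest number of bars of positive length in the degree-$k$ VR barcode of such a set. Clearly $M_{k,d}(n)\le B_{k,d}(n)$. To our knowledge, the best bounds on $M_{k,d}$ are the following.

**Theorem 1** (Goff [7]). *The functions $M_{1,d}(n)$ for $d\ge2$, and $M_{2,2}(n)$, are $\Theta(n)$. For fixed $k\ge2$ and $d$,*
$$\Omega(n^{\lceil k/2\rceil})\le M_{k,2}(n)\le O(n^{k-1}),\qquad M_{k,5}(n)=\Omega(n^{(k+1)/2}),\qquad M_{k,d}(n)=o(n^k).$$

The planar bounds agree only for $k\le3$. For large $k$, the upper and lower exponents differ by a factor close to two, both in the plane and in higher dimensions. In this paper we show that the lower exponent is the correct one in the plane, up to an additive $1/2$ in even degrees. In high dimensions, the upper exponent is the correct one in the limit.

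**Related work.** Edelsbrunner and Pach [6] solved the analogous problem for Čech complexes. For general flag complexes, Adamaszek [1] bounded the total Betti number. Beers and Botnan [2] showed that the Turán graph with $k+1$ parts maximizes the $k$-th Betti number. They obtained the same bound for the number of bars when $k=1$, and when the filtration has as many edges as the Turán graph. The number of bars of a general filtration remained open for $k\ge2$.

Usher and Zhang [15] introduced the *verbose barcode*, which retains the *ephemeral* bars, that is, those of length zero. Mémoli and Zhou [13] studied it for VR filtrations. To compare spaces of different sizes they duplicate points, and they prove that this adds only ephemeral bars. A variant of this operation appears in Section 6.

**Overview of our results.** Our main result concerns the plane.

**Theorem 2** (Upper bound theorem in the plane). *For every $k\ge1$ there are constants $c_k,C_k>0$, independent of $\mathbb F$, such that for all large $n$,*
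$$c_k\,n^{\lceil k/2\rceil}\le M_{k,2}(n)\le C_k\,n^{(k+1)/2}.$$
*In particular, $M_{k,2}(n)=\Theta(n^{(k+1)/2})$ for every odd $k$. Moreover, $B_{k,2}(n)\le n^{\lceil k/2\rceil+1}$.*

The lower bound is Goff's. The upper bound on $M_{k,2}$ improves his exponent for every $k\ge4$.

The proof slides one point until it duplicates a neighbor, or until it reaches a position adjacent to all other points. In the first case the point can be discarded at no cost, and in the second the complex is a cone. Along the way, homology changes only when the moving point is at distance exactly $1$ from another point. The change is controlled by the points in the lens between them. The central step, Proposition 3.2, shows that in a lens one factor of $n$ pays for two homological degrees.

No such saving persists in high dimensions.

**Theorem 3** (High dimensions). *Let $k\ge2$. For each fixed $d$ we have $B_{k,d}(n)=O(n^k)$. For each integer $m>k(k+1)$ and $d=k+m\binom{k+1}2$,*
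$$M_{k,d}(n)=\Omega\big(n^{k-k(k+1)/m}\big).$$
*Hence $k$ is the smallest exponent that bounds $M_{k,d}$, or $B_{k,d}$, in every fixed dimension.*

Finally, we remove all geometric assumptions. Here we duplicate a point but postpone the edge between the two copies. The resulting change in the number of bars can be computed exactly.

**Theorem 4** (Arbitrary metric spaces). *Let $k\ge1$ and $n\ge k+1$. The maximum number of bars of positive length in the degree-$k$ VR barcode of an $n$-point metric space is*
$$\prod_{i=0}^{k}\Big(\Big\lfloor\frac{n+i}{k+1}\Big\rfloor-1\Big).$$

**Remark 1.1** (What remains open). For even $k\ge4$ we do not determine the order of $M_{k,2}(n)$: a factor $\sqrt n$ separates the bounds. For $k=2$, Goff's linear bound is stronger than ours. Our bounds on $B_{k,2}(n)$ differ by a factor $n$, and Theorem 3 does not give the exponent for any individual $d$.

### 1.1 Organization of the Paper

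Section 2 collects notation and standard inequalities. In Section 3 we bound the homology of the points in a lens. Theorem 2 is proved in Section 4, Theorem 3 in Section 5, and Theorem 4 in Section 6.

## 2 Preliminaries

In this section we fix notation and record the tools used later.

The *flag complex* of a graph $G$ has the cliques of $G$ as simplices. We write $\beta_k(G)$ for its $k$-th **reduced** Betti number, for $k\ge-1$. Thus $\beta_{-1}(G)=1$ if $G$ has no vertices, and $\beta_{-1}(G)=0$ otherwise.

For a finite metric space $X$, let $G_r(X)$ be the graph joining points at distance at most $r$. Its flag complex is $\mathrm{VR}_r(X)$. For Euclidean sets we rescale to $r=1$ and write $G(X)=G_1(X)$. The closed unit disk centered at $z\in\mathbb R^2$ is denoted by $D(z)$.

**Deleting vertices and edges.** For a vertex $u$, let $L_u$ be the subgraph induced on its neighbors. For an edge $e$, let $L_e$ be the subgraph induced on the common neighbors of its endpoints. We call these graphs *links*.

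The chain complex of $G$ modulo that of $G-u$ is the augmented chain complex of $L_u$, shifted by one. For $G-e$, the quotient is that of $L_e$, shifted by two. The long exact sequences give
$$\beta_k(G)\le\beta_k(G-u)+\beta_{k-1}(L_u),\tag{1}$$
$$\beta_k(G)\le\beta_k(G-e)+\beta_{k-2}(L_e),\tag{2}$$
$$\beta_k(G-e)\le\beta_k(G)+\beta_{k-1}(L_e).\tag{3}$$

A vertex adjacent to all others is a *cone point*. If $G$ has one, all its reduced Betti numbers vanish. A vertex $u$ is *dominated* by a neighbor $w$ if $w$ is a cone point of $L_u$. Deleting a dominated vertex changes no Betti number. The basic example is a duplicate of a point, which is dominated by the original at every scale.

**Covers.** If a finite complex $K$ is the union of subcomplexes $K_i$, and $K_J=\bigcap_{i\in J}K_i$, then the Mayer–Vietoris spectral sequence gives, in unreduced homology,
$$\dim H_k(K)\le\sum_{J\ne\emptyset}\dim H_{k+1-|J|}(K_J).\tag{4}$$

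**Verbose barcodes.** Let $b_k(X)$ be the number of non-ephemeral bars of $X$ in degree $k$. We use two facts from [13].

- For $k\ge1$, the degree-$k$ verbose barcode of an $n$-point space has exactly $\binom{n-1}{k+1}$ bars.
- If two metrics on one finite set differ by at most $\delta$, there is a bijection between their verbose barcodes that moves every endpoint by at most $\delta$.

By the second fact, a small perturbation cannot decrease $b_k$. When bounding $B_{k,d}$, we may therefore assume that all distances are distinct.

**Lemma 2.1.** *Suppose all distances in $X$ are distinct. For each pair $e$, let $L_e$ be its link in $G_r(X)$, where $r$ is the length of $e$. Then $b_k(X)\le\sum_e\beta_{k-2}(L_e)$ for $k\ge1$.*

*Proof.* The number of bars born when $e$ enters is the dimension of the cokernel of the induced map on $H_k$. This cokernel embeds in the relative homology, which has dimension $\beta_{k-2}(L_e)$. ∎

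Such links were used to compute degree-one persistence in [11].

## 3 The Homology of a Lens

In this section we isolate a combinatorial property of the points in a lens, and show that it halves the exponent of the trivial bound on Betti numbers.

### 3.1 Ordered Graphs

We write $b\sim x$ for adjacency.

**Definition 3.1.** A graph is **ordered** if its vertices can be partitioned into two totally ordered cliques, called *rows* and *columns*, such that for all rows $b<b'$ and all columns $x<y$,
$$b\sim x,\quad b\not\sim y,\quad b'\sim y\quad\Longrightarrow\quad b'\sim x.\tag{5}$$
Either clique may be empty.

Induced subgraphs of ordered graphs are ordered. Condition (5) is a form of the ABA-free condition of Keszegh and Pálvölgyi [10], which describes incidences between points and pseudo-halfplanes.

**Proposition 3.2.** *Let $G$ be an ordered graph with at most $n$ vertices, where $n\ge1$. Then $\beta_k(G)\le n^{\lceil k/2\rceil}$ for every $k\ge-1$.*

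*Proof.* We use induction on $k$. The case $k=-1$ is trivial. The case $k=0$ holds because $G$ has at most two components.

Let $k\ge1$. After deleting dominated vertices one at a time, we may assume that $G$ has none.

For a column $x$, let $G_x$ be the subgraph induced on the rows adjacent to $x$ and the columns greater than $x$. Delete all columns in increasing order. What remains is a clique or is empty, so (1) gives
$$\beta_k(G)\le\sum_x\beta_{k-1}(G_x).\tag{6}$$
If no row is adjacent to $x$, then $G_x$ is a clique or is empty, and its term vanishes. For every other column $x$, let $b(x)$ be the least row adjacent to $x$.

Consider the columns $y>x$ with $b(x)\not\sim y$. Call such a column *blocked for $x$* if there are a column $w$ and a row $c$ with
$$x<w<y,\qquad c\le b(x),\qquad c\sim w,\qquad c\not\sim y.$$
Let $O(x)$ be the set of those that are not blocked.

*Claim 1:* $\beta_{k-1}(G_x)\le|O(x)|\,n^{\lceil k/2\rceil-1}$.

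Let $y$ be blocked, with witnesses $w$ and $c$. Any row $b'$ of $G_x$ satisfies $b'\ge b(x)\ge c$. If $b'\sim y$, then $b'\ne c$, so (5) gives $b'\sim w$. Since the columns form a clique, $w$ dominates $y$ in $G_x$.

Delete the blocked columns in decreasing order. Each witness $w$ is still present when it is needed, so no Betti number changes.

Next delete the columns of $O(x)$. Their links are ordered graphs. By (1) and the induction hypothesis in degree $k-2$, each deletion lowers $\beta_{k-1}$ by at most $n^{\lceil k/2\rceil-1}$. In the remaining graph, $b(x)$ is a cone point. This proves the claim.

*Claim 2:* The sets $O(x)$ are pairwise disjoint.

Suppose $y\in O(x)\cap O(x')$ with $x<x'$. Then $x<x'<y$, $b(x')\sim x'$ and $b(x')\not\sim y$. If $b(x')\le b(x)$, the choice $w=x'$, $c=b(x')$ would block $y$ for $x$. Hence $b(x')>b(x)$.

By the minimality of $b(x')$, we have $b(x)\not\sim x'$, and every row $b'\sim x'$ satisfies $b'>b(x)$. Applying (5) to the rows $b(x)<b'$ and the columns $x<x'$ gives $b'\sim x$. Thus $x$ dominates $x'$ in $G$, a contradiction. This proves the claim.

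By Claim 2, $\sum_x|O(x)|\le n$. Combining this with Claim 1 and (6) completes the induction. ∎

### 3.2 Lenses Are Ordered

A *lens* is a set $D(u)\cap D(v)$ with $|u-v|=1$. The splitting of a lens into two cliques goes back to Clark, Colbourn and Johnson [5].

**Lemma 3.3.** *If $Y$ is a finite subset of a lens, then $G(Y)$ is ordered.*

*Proof.* Choose coordinates with $u=(0,0)$ and $v=(1,0)$. All first coordinates in the lens then lie in $[0,1]$. Let the columns be the points of $Y$ on or above the horizontal axis, and the rows be those below it. Each half of the lens lies in a Reuleaux triangle of diameter $1$, so both sets are cliques.

Order the columns by increasing first coordinate and the rows by decreasing first coordinate, breaking ties arbitrarily. For a row $b=(b_1,b_2)$, define
$$f_b(\xi)=b_2+\sqrt{1-(\xi-b_1)^2},\qquad \xi\in[0,1].$$
A column $x$ is adjacent to $b$ exactly when $x_2\le f_b(x_1)$.

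If $b<b'$, then $b_1\ge b_1'$. Since $\xi\mapsto\sqrt{1-\xi^2}$ is concave, $f_b-f_{b'}$ is nondecreasing. A violation of (5) would give
$$f_b(x_1)\ge x_2>f_{b'}(x_1),\qquad f_b(y_1)<y_2\le f_{b'}(y_1),$$
with $x_1\le y_1$. This is impossible. ∎

**Corollary 3.4.** *If $Y$ lies in a lens and $|Y|\le n$, where $n\ge1$, then $\beta_k(G(Y))\le n^{\lceil k/2\rceil}$ for all $k\ge-1$.*

## 4 Upper Bound Theorem in the Plane

In this section we prove Theorem 2. We first treat sets contained in a unit disk, and then pass to general sets by a covering argument.

### 4.1 Sliding a Point

For $z\in\mathbb R^2$, write $X_z=X\cap D(z)$.

**Lemma 4.1.** *Let $X\subset\mathbb R^2$ have $n\ge1$ points, and let $k\ge1$.*

*(a) If $v,z\in X$ are distinct and $|v-z|\le1$, then*
$$\beta_k(G(X))\le\beta_k(G(X\setminus\{v\}))+|X_v\setminus X_z|\;n^{\lceil k/2\rceil-1}.$$

*(b) If $X\subset D(z)$ for some $z\in\mathbb R^2$, then $\beta_k(G(X))\le n^{\lfloor k/2\rfloor+1}$.*

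*Proof.* In (b), choose any $v\in X$. In both cases put $v_t=(1-t)v+tz$ for $t\in[0,1]$. For each $u\in X$, the set of $t$ with $u\in D(v_t)$ is a closed interval, by convexity. We only modify edges at $v$, so the graph on $X\setminus\{v\}$ never changes.

(a) For $u\in X_v\setminus X_z$, let $t(u)$ be the last time at which $u\in D(v_t)$. Then $|u-v_{t(u)}|=1$. Delete the edges $vu$ in nondecreasing order of $t(u)$.

When $vu$ is deleted, every current neighbor $w$ of $v$ either lies in $X_v\cap X_z$ or has $t(w)\ge t(u)$. In both cases $w\in D(v_{t(u)})$. The link of $vu$ is therefore $G(Y)$ for a subset $Y$ of the lens $D(u)\cap D(v_{t(u)})$. By (2) and Corollary 3.4, each deletion lowers $\beta_k$ by at most $n^{\lceil k/2\rceil-1}$.

At the end, all neighbors of $v$ lie in $X_z$, and $z$ is one of them. Thus $v$ is a partial duplicate of $z$: it is dominated by $z$ and can be removed.

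(b) For $u\in X\setminus X_v$, let $t(u)$ be the first time at which $u\in D(v_t)$. Again $|u-v_{t(u)}|=1$. Add the edges $vu$ in nondecreasing order of $t(u)$.

Since $X\subset D(z)$, a point that has entered $D(v_t)$ never leaves it. So when $vu$ is added, its link lies in the lens $D(u)\cap D(v_{t(u)})$. By (3) and Corollary 3.4, each addition lowers $\beta_k$ by at most $n^{\lceil(k-1)/2\rceil}=n^{\lfloor k/2\rfloor}$. After fewer than $n$ additions, $v$ is a cone point. ∎

To apply part (a), we need a point that is close to being a duplicate. We use the packing lemma of Haussler [9], in the form of [12, Lemma 5.14]. Its use for finding such pairs originates with Chazelle and Welzl [4].

**Packing lemma.** *Suppose a set system on $n$ points has at most $Cm^2$ distinct traces on any $m\ge1$ points. Let $1\le\delta\le n$ be an integer. Any subfamily whose pairwise symmetric differences have size greater than $\delta$ has at most $C'(n/\delta)^2$ members, where $C'$ depends only on $C$.*

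**Lemma 4.2.** *There is an absolute constant $A$ with the following property. If $X$ lies in a unit disk and $|X|=n\ge10$, then there are distinct $v,z\in X$ with $|v-z|\le1$ and $|X_v\setminus X_z|\le A\sqrt n$.*

*Proof.* Nine squares of side $2/3$ cover the disk, and each has diameter less than $1$. One of them contains a set $Q\subset X$ with $|Q|\ge n/9>1$.

The trace of $D(z)$ on $m$ given points depends only on the face containing $z$ in the arrangement of the $m$ unit circles around those points. There are $O(m^2)$ faces, so the packing lemma applies to the sets $X_z$.

If the sets $X_v$ for $v\in Q$ have pairwise symmetric differences greater than $\delta\ge1$, then $n/9\le C'(n/\delta)^2$. Hence $\delta\le3\sqrt{C'n}$. ∎

**Proposition 4.3.** *If $X$ lies in a unit disk and $|X|=n$, then $\beta_k(G(X))=O(n^{(k+1)/2})$ for every fixed $k\ge1$.*

*Proof.* For odd $k$, this is Lemma 4.1(b).

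For even $k$, use Lemma 4.2 and Lemma 4.1(a) to remove points until at most nine remain. Each removal costs at most $A\sqrt n\cdot n^{k/2-1}$, and there are fewer than $n$ removals. The remaining complex has bounded size. ∎

### 4.2 Proof of the Upper Bounds

Let $X\subset\mathbb R^2$ have $n$ points. Consider the closed axis-parallel squares of side $4/3$ whose lower left corners lie in $\frac13\mathbb Z^2$. They have three properties.

- Every set of diameter at most $1$ lies in one of them.
- Each lies in a unit disk, since $2\sqrt2/3<1$.
- Each point of the plane lies in at most $25$ of them.

By the first property, the VR complexes of the points in these squares cover $\mathrm{VR}_1(X)$. For a nonempty family $J$ of squares, let $n_J$ be the number of points of $X$ that lie in all of them. The corresponding intersection $K_J$ is the VR complex of those points.

By the second property and Proposition 4.3, together with $\dim H_0(K_J)\le n_J$, we have
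$$\dim H_j(K_J)=O\big(n_J\,n^{(k-1)/2}\big)\qquad(0\le j\le k).$$
By the third property, $\sum_Jn_J\le2^{25}n$. Inequality (4) now gives $\beta_k(G(X))=O(n^{(k+1)/2})$.

To bound the number of bars, assume that all distances are distinct. After rescaling, each link in Lemma 2.1 is $G(Y)$ for a subset $Y$ of a lens. By Corollary 3.4,
$$b_k(X)\le\binom n2\,n^{\lceil k/2\rceil-1}\le n^{\lceil k/2\rceil+1}.$$

### 4.3 Tightness

For completeness, we recall the construction behind Goff's lower bound.

**Example 4.4.** Let $j=\lceil k/2\rceil$. Choose pairwise nonparallel unit vectors $e_1,\dots,e_{j+1}$, with unit normals $f_1,\dots,f_{j+1}$. For $1\le i\le j$ and small $\delta>0$, put
$$Y_i=\{\pm\tfrac12e_i+s\delta f_i:\ 1\le s\le m\}.$$
The graph $G(Y_i)$ consists of two cliques of size $m$ joined by a perfect matching. Its flag complex is homotopy equivalent to a wedge of $m-1$ circles.

For small $\delta$, points in different sets $Y_i$ are adjacent. The VR complex of $\bigcup_iY_i$ is therefore a join, and $\beta_{2j-1}=(m-1)^j$. Adding the two points $\pm(\frac12+\delta)e_{j+1}$ suspends the complex, which gives $\beta_{2j}=(m-1)^j$.

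Take $m=\lfloor(n-2)/2j\rfloor$ and add isolated points to reach $n$ points. This completes the proof of Theorem 2. ∎

## 5 Point Sets in High Dimensions

In this section we prove Theorem 3.

### 5.1 The Upper Bound

**Lemma 5.1.** *If a graph $G$ on at most $n$ vertices is covered by $c$ cliques, then $\beta_j(G)\le c\,n^j$ for all $j\ge0$.*

*Proof.* For $j=0$, there are at most $c$ components. For $j\ge1$, delete all vertices and apply (1). Every link is again covered by $c$ cliques, so induction applies. ∎

In $\mathbb R^d$, the link of an edge of length $r$ lies in a ball of radius $r$. It is therefore covered by a number $c_d$ of cliques that depends only on $d$. For $k\ge2$, Lemmas 2.1 and 5.1 give
$$B_{k,d}(n)\le\binom n2\,c_d\,n^{k-2}=O(n^k).$$

### 5.2 The Lower Bound

The construction follows the sphere method of Behrend [3], as applied to triangles by Ruzsa and Szemerédi [14] and to larger cliques by Gowers and Janzer [8]. Goff [7] used Ruzsa–Szemerédi graphs for quasi-Rips complexes. Here we realize such graphs as VR graphs in a fixed dimension.

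For an integer $L\ge1$, consider the $L^{mk}$ tuples $(x_0,\dots,x_k)$ with
$$x_1,\dots,x_k\in\{1,\dots,L\}^m,\qquad x_0=-(x_1+\dots+x_k).$$
The Gram matrix of such a tuple is determined by the products $\langle x_i,x_j\rangle$ for $1\le i\le j\le k$. It thus takes at most $(mL^2)^{k(k+1)/2}$ values. Some Gram matrix $(g_{ij})_{0\le i,j\le k}$ is shared by
$$N\ge m^{-k(k+1)/2}\,L^{mk-k(k+1)}$$
tuples. Note that $\sum_{i,j}g_{ij}=0$.

Let $V_i$ be the set of vectors that occur as $x_i$ in these tuples. Define a graph $G$ on the disjoint union $V$ of $V_0,\dots,V_k$ as follows. Each $V_i$ is a clique. For $i\ne j$, the vertices $x\in V_i$ and $y\in V_j$ are adjacent when $\langle x,y\rangle\le g_{ij}$. We have $|V|\le(k+k^m)L^m$.

*Claim 1:* $\beta_k(G)\ge N-O(|V|^{k-1})$.

If $y_0,\dots,y_k$ form a clique with $y_i\in V_i$, then
$$|y_0+\dots+y_k|^2\le\sum_{i,j}g_{ij}=0.$$
So any $k$ of these vertices determine the last one. It follows that every clique meeting all the sets $V_i$ has exactly $k+1$ vertices. There are at least $N$ such cliques.

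Let $K$ be the flag complex of $G$, and let $K'$ be the subcomplex of simplices that miss some $V_i$. The relative chain complex is concentrated in degree $k$, so $\dim H_k(K,K')\ge N$.

The complex $K'$ is the union of the flag complexes on the sets $V\setminus V_i$. By (4) and Lemma 5.1, $\dim H_{k-1}(K')=O(|V|^{k-1})$. The exact sequence of the pair proves the claim.

*Claim 2:* $G\cong G(X)$ for some $X\subset\mathbb R^d$, where $d=k+m\binom{k+1}2$.

Take one copy of $\mathbb R^m$ for each pair $i<j$ in $\{0,\dots,k\}$. For $x\in V_i$, let $\psi(x)$ equal $x$ in the blocks $(i,j)$ with $j>i$, equal $-x$ in the blocks $(j,i)$ with $j<i$, and vanish in all other blocks. For $x\in V_i$ and $y\in V_j$ with $i\ne j$,
$$|\psi(x)-\psi(y)|^2=k(g_{ii}+g_{jj})+2\langle x,y\rangle.$$
For small $\delta>0$, there are points $c_0,\dots,c_k\in\mathbb R^k$ with
$$|c_i-c_j|^2=1-\delta^2\big(k(g_{ii}+g_{jj})+2g_{ij}\big)\qquad(i\ne j),$$
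since every small perturbation of the edge lengths of a regular simplex is realizable.

Send $x\in V_i$ to $(c_i,\delta\psi(x))$. The squared distance between the images of $x\in V_i$ and $y\in V_j$ is then $1+2\delta^2(\langle x,y\rangle-g_{ij})$. For small $\delta$, each $V_i$ has an image of diameter less than $1$. This proves the claim.

Given a large $n$, take $L=\lfloor(n/(k+k^m))^{1/m}\rfloor$ and add isolated points to reach $n$ points. Then $N=\Omega(n^{k-k(k+1)/m})$. This exponent exceeds $k-1$ because $m>k(k+1)$. Claims 1 and 2 complete the proof of Theorem 3. ∎

## 6 The Number of Bars of a Metric Space

In this section we prove Theorem 4. The argument adapts Zykov's symmetrization [16] to persistence modules.

Fix $k\ge1$. A *weighting* assigns to each pair of vertices a value $w(u,v)\in\{1,\dots,T\}\cup\{\infty\}$. It defines graphs $G_t=\{uv:w(u,v)\le t\}$ for $0\le t\le T$, and we keep the filtration constant after time $T$. Let $b(w)$ be the number of bars in the degree-$k$ homology of their flag complexes.

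Replacing the distances of a metric space $X$ by their ranks gives a weighting with $b(w)=b_k(X)$. It therefore suffices to bound $b(w)$.

### 6.1 Duplicates with a Postponed Edge

Distinct vertices $u,u'$ are *twins* if $w(u,u')=\infty$ and $w(u,x)=w(u',x)$ for every other vertex $x$. Being equal or twins is an equivalence relation.

For a vertex $u$, its links in the graphs $G_t$ form a filtration. Let $\lambda(u)$ be the number of bars in the reduced degree-$(k-1)$ homology of this filtration.

**Lemma 6.1.** *We have $b(w)\le b(w-u)+\lambda(u)$. Equality holds if $u$ has a twin.*

*Proof.* The number of bars of a persistence module is its minimal number of generators over $\mathbb F[t]$. As this ring is a principal ideal domain, the number does not increase on passing to a submodule or a quotient. It is also subadditive in extensions. The inequality follows from the exact sequence behind (1), which is natural in the filtration parameter.

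If $u'$ is a twin of $u$, then $u\mapsto u'$ defines a simplicial retraction onto the complex without $u$ at every time. These retractions commute with the inclusions. The sequence therefore splits as a sequence of persistence modules, which gives equality. ∎

Suppose $w(u,u')=\infty$. Let $w_{u\to u'}$ be the weighting obtained by replacing $u$ with a twin of $u'$.

**Lemma 6.2.** *If $w(u,u')=\infty$, then $2b(w)\le b(w_{u\to u'})+b(w_{u'\to u})$.*

*Proof.* Neither vertex ever enters the link of the other. The equality case of Lemma 6.1 gives
$$b(w_{u\to u'})=b(w-u)+\lambda(u'),\qquad b(w_{u'\to u})=b(w-u')+\lambda(u).$$
Add these identities, and apply the inequality of Lemma 6.1 to both $u$ and $u'$. ∎

### 6.2 Proof of Theorem 4

The number $b(w)$ depends only on the order of the weights and on which of them are infinite. So it attains a maximum over weightings on $n$ vertices. If this maximum is zero, the upper bound is trivial. Assume that it is positive.

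Let $T$ be least such that some maximizer takes values in $\{1,\dots,T,\infty\}$. Then $T\ge1$. Among these maximizers, choose $w$ with the largest number of twin pairs.

*Claim 1:* If $w(u,u')=\infty$, then $u$ and $u'$ are twins.

Suppose not. Let their equivalence classes have sizes $s$ and $s'$, where we may assume $s\le s'$. By Lemma 6.2, both $w_{u\to u'}$ and $w_{u'\to u}$ are maximizers, and they use no new values.

In $w_{u\to u'}$, all twin pairs not involving $u$ survive. The vertex $u$ had $s-1$ twins and now has at least $s'$. This contradicts the choice of $w$ and proves the claim.

Thus $G_T$ is complete multipartite, with parts of sizes $n_0,\dots,n_r$, say. Its flag complex is a join of $r+1$ discrete sets. Its reduced homology is concentrated in degree $r$, where it has dimension $\prod_i(n_i-1)$.

*Claim 2:* $r=k$.

Otherwise $\beta_k(G_T)=0$, so no degree-$k$ bar is born at time $T$. Replacing every weight $T$ by $\infty$ then leaves the number of bars unchanged. This contradicts the minimality of $T$ and proves the claim.

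By Claim 2, every complex in the filtration has dimension at most $k$. Its $k$-th homology is therefore its space of $k$-cycles, and all structure maps are injective. Hence
$$b(w)=\beta_k(G_T)=\prod_{i=0}^k(n_i-1).$$
Subject to $n_i\ge1$ and $\sum_in_i=n$, this product is largest when the parts differ in size by at most one. This gives the stated upper bound.

For equality, split $n$ points into $k+1$ such parts. Put distance $1$ between points in different parts and distance $2$ between distinct points in the same part. This is a metric, and its degree-$k$ barcode has the required number of bars $[1,2)$. ∎

Since the verbose barcode has a fixed size, Theorem 4 also gives the least possible number of ephemeral bars.

**Corollary 6.3.** *For fixed $k\ge1$, the largest possible proportion of non-ephemeral bars in the degree-$k$ verbose barcode of an $n$-point metric space tends to $(k+1)!/(k+1)^{k+1}$ as $n\to\infty$.*

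*Proof.* Divide the value in Theorem 4 by $\binom{n-1}{k+1}$. ∎

For example, every nine-point metric space has $56$ verbose bars in degree $2$. At least $48$ of them are ephemeral, and this is sharp.
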